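\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theo}{Theorem}
\newtheorem{cor}{Corollary}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Oi}{O_{\infty}}

\begin{document}
\title{Minimax rates of testing for the conductivity\\ in the Darcy problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the minimax rate of goodness-of-fit testing for the conductivity $f$ in the equation $-\dv(f\nabla u)=g$, when $u$ is observed in Gaussian white noise of level $\eps$ and $g>0$. For every dimension $d\geq2$, every smooth null hypothesis and H\"older alternatives of any order $s>0$, the separation rate in $L^2$ norm is, up to constants, $\eps^{\kappa}$ with
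$$\kappa=\min\Big\{\frac{4s}{4s+d+7},\ \frac{8s^2}{(1+s)(4s+d+4)}\Big\}.$$
The second exponent prevails at low smoothness and is absent from the linearised problem. It arises because a small random microstructure can conceal a much larger change of the conductivity. We also obtain the sharp exponent of $L^2$ stability at a smooth conductivity, which changes form at $s=\sqrt2-1$.
\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^d$, $d\geq2$, be a bounded domain with smooth boundary and let $g\in C^\infty(\overline\Omega)$ be a known source with $g_{\min}=\min g>0$. A positive conductivity $f$ generates the potential $u_f\in H^1_0(\Omega)$ which solves
\begin{equation}\label{pde}
-\dv(f\nabla u_f)=g\ \mbox{ in }\Omega,\qquad u_f=0\ \mbox{ on }\partial\Omega .
\end{equation}
The observations are
\begin{equation}\label{model}
Y(\varphi)=\langle u_f,\varphi\rangle+\eps\,\mathbb W(\varphi),\qquad \varphi\in L^2(\Omega),
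\end{equation}
where $\mathbb W$ is a Gaussian white noise and $\eps>0$ is known. Inference on $f$ from $Y$ is called the Darcy problem. It describes steady flow in a porous medium and is a standard example of a nonlinear statistical inverse problem.

We fix a positive function $f_0\in C^\infty(\overline\Omega)$ and test the hypothesis ``$f=f_0$''. For $s,R>0$, the alternatives belong to the H\"older ball
$$\F_s(R)=\big\{f\in C^s(\overline\Omega):\ \|f-f_0\|_{C^s}\leq R,\ f\geq f_0/2\big\}.$$
Let $\alpha,\beta>0$ with $\alpha+\beta<1$, and write $\|\cdot\|$ for the norm of $L^2(\Omega)$. The separation rate of a test $\Phi$ is
$$\rho(\Phi)=\inf\big\{\rho>0:\ \PP_f(\Phi=1)\geq1-\beta\ \mbox{ for all } f\in\F_s(R)\mbox{ with }\|f-f_0\|\geq\rho\big\}.$$
The minimax rate of testing $\rho_\eps$ is the infimum of $\rho(\Phi)$ over the tests such that $\PP_{f_0}(\Phi=1)\leq\alpha$. We shall prove that $\rho_\eps$ has order $\eps^\kappa$, where
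\begin{equation}\label{kappa}
\kappa=\kappa_1\wedge\kappa_2,\qquad \kappa_1=\frac{4s}{4s+d+7},\qquad \kappa_2=\frac{8s^2}{(1+s)(4s+d+4)} .
\end{equation}
No assumption is made on the critical points of $u_{f_0}$.

For direct observations, minimax rates of testing go back to Ingster \cite{Ing}, and Baraud \cite{Bar} gave a non-asymptotic treatment. Linear inverse problems were studied by Laurent, Loubes and Marteau \cite{LLM12} and by Ingster, Sapatinas and Suslina \cite{ISS}. These two papers work with a singular basis of the operator in which the smoothness constraint is diagonal. Such a reduction is not available for Model (\ref{model}).

The statistical work on the Darcy problem deals with estimation. Nickl, van de Geer and Wang \cite{NGW} obtained the rate $\eps^{2(s-1)/(2s+d+2)}$ on Sobolev balls of large enough order $s$; see \cite{GN} for Bayesian methods. Nickl and Paternain \cite{NP} showed that the Fisher information for linear functionals may vanish, and Liu, Chang and Hu \cite{LCH} computed minimax rates for such functionals. As reported in \cite{LCH}, Rei\ss\ and Wang \cite{RW} found the minimax rate of estimation in $L^2$, up to logarithms, near the constant conductivity on a ball. On the deterministic side, Richter \cite{Ric} treated (\ref{pde}) as a transport equation for $f$. Bonito et al.\ \cite{BCDPW} proved stability estimates for some conductivities having less than one derivative, and asked for the best exponents. To our knowledge, the minimax rate of testing was not known for any value of $s$. Neither was it known that the nonlinearity changes its exponent when $s$ is small.

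Section 2 contains two lower bounds, one for each exponent in (\ref{kappa}). Section 3 presents a test which attains the larger of them. The minimax rate and its consequences are stated in Section 4. Sections 5 and 6 are devoted to the proofs.

We close with some notation. We set $u_0=u_{f_0}$, $w=u_f-u_0$, $J=-f_0\nabla u_0$ and $\cL=\dv(f_0\nabla\,\cdot\,)$, so that $\dv J=g$. By the maximum principle and Hopf's lemma, $u_0>0$ in $\Omega$ and $J\neq0$ on $\partial\Omega$. When $s$ is an integer, $C^s$ has its classical meaning. The constants $C,c_0,\eps_0$, and those implicit in $\lesssim$ and $\asymp$, may depend on $\Omega,g,f_0,s,R,\alpha,\beta$. The notation $F=\Oi(\delta)$ means that, for every $m$, the $C^m$ norm of $F$ in the current variables is at most $C_m\delta$.

\section{Lower bounds}

In both bounds we choose the potential first and then solve (\ref{pde}) for the conductivity. Perturbations prescribed through the potential are also used in \cite{LCH}, for the linearised equation. Here the nonlinear equation is solved exactly.

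\subsection{Perturbations elongated along the flow}

\begin{prop}\label{low1}
Let $s>0$. There exist $c_0,\eps_0>0$ such that $\rho_\eps\geq c_0\,\eps^{\kappa_1}$ for all $\eps\leq\eps_0$.
\end{prop}

The alternatives oscillate at a frequency $K$ across the streamlines of $J$ and vary slowly along them. There are about $K^{d-1}$ such modes, and the equation damps each of them by a factor $K^{-2}$. The exponent $\kappa_1$ corresponds to the balance $K^{-2s}=\eps^2K^4K^{(d-1)/2}$.

\subsection{Perturbations concealed by a microstructure}

\begin{theo}\label{low2}
Let $0<s<1$. There exist $c_0,\eps_0>0$ such that $\rho_\eps\geq c_0\,\eps^{\kappa_2}$ for all $\eps\leq\eps_0$.
\end{theo}

\noindent{\bf Comments:}
\begin{enumerate}
\item The mechanism is as follows. We perturb the potential by bumps of width $1/L$ and slope $\eta=L^{-s}$, with random signs. They are undetectable when $L$ has order $\eps^{-4/(4s+d+4)}$. To first order they do not displace the streamlines. To second order they produce a transversal drift of size $\eta^2$, which does not depend on the signs. If this drift is modulated at frequency $K$, it compresses the streamlines and changes the conductivity by $\eta^2K$. The H\"older constraint allows $\eta^2K=K^{-s}$, and this quantity is much larger than $\eta$ when $s<1$.
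\item The drift is an effect of homogenisation type. Producing a prescribed quadratic term with fast oscillations is an idea of Nash \cite{Nash}, applied to transport equations by Modena and Sz\'ekelyhidi \cite{MS}. Our repeated corrections at one fixed frequency are in the spirit of K\"all\'en \cite{Kal}. The statistical problem imposes a further constraint: each correction must carry new random signs, since a deterministic one could be detected.
\end{enumerate}

\section{Upper bounds}

Our procedure combines two weighted chi-square tests. Let $A\neq0$ be a Hilbert--Schmidt operator defined on $L^2(\Omega)$, with singular values $\lambda_j$ and right singular functions $e_j$. We set
$$\hat T_A=\sum_j\lambda_j^2\big[(Y(e_j)-\langle u_0,e_j\rangle)^2-\eps^2\big],\qquad
v_A=\eps^2\Big(\sum_j\lambda_j^4\Big)^{1/2}=\eps^2\|A^*A\|_{HS},$$
and $\Phi_A=\mathbf 1\{\hat T_A>2v_A/\sqrt\alpha\}$. The following statement is a version of the bound of \cite{LLM12} for Gaussian sequences with unequal variances.

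\begin{prop}\label{chi}
The test $\Phi_A$ has level $\alpha/2$. Its power at $f$ is at least $1-\beta$ whenever $\|Aw\|^2\geq C(\alpha,\beta)v_A$.
\end{prop}

The first operator serves to control the potential itself. We put $\sigma=s$ if $s<1$. If $s\geq1$, we fix a non-integer $\sigma\in[s(d+4)/(d+7),s]$. For $L\geq1$, let $\Pi_L$ be the orthogonal projection of $L^2(\Omega)$ onto the functions which are polynomials of degree at most $\lceil\sigma\rceil$ on each cube of the grid of mesh $1/L$.

The second operator averages a smoothed version of $\cL w$ along the streamlines. Let $k$ be a smooth function supported in the unit ball, with integral $1$ and vanishing moments of orders $1,\dots,\lceil s\rceil$. For large $K$, define
$$b(x)=K^{-1}\big(|J(x)|^2+K^{-1}\big)^{-\gamma},\quad \gamma=\frac1{8s+8},\qquad k_x(y)=b(x)^{-d}\,k\Big(\frac{x-y}{b(x)}\Big).$$
Then $1/K\lesssim b\leq K^{\gamma-1}$, and $b\asymp1/K$ near $\partial\Omega$. We can therefore fix $C_0$ such that, for large $K$, the closed ball $B(x,2b(x))$ lies in $\Omega$ for all $x$ in the closure of $\Omega_K=\{u_0>C_0/K\}$. For a distribution $h$ on $\Omega$ and $x\in\Omega_K$, we write $[h](x)=\langle h,k_x\rangle$.

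Let $x_t$ solve $\dot x_t=-J(x_t)$ with $x_0=x$. Since $u_0(x_t)$ is nondecreasing, the trajectory stays in $\Omega_K$ if it starts there. We define
$$S_th(x)=h(x_t)\exp\Big(-\int_0^tg(x_\tau)\,d\tau\Big),\qquad A_Kw=\int_0^1S_t[\cL w]\,dt .$$
Thus $A_K$ maps $L^2(\Omega)$ into $L^2(\Omega_K)$ and depends only on known quantities.

\begin{prop}\label{key}
For large $K$, we have $\|A_K\|_{op}\lesssim K^2$ and $\|A_K^*A_K\|_{HS}\lesssim K^{(d+7)/2}$. Moreover, for each $M>0$ there exist $K_0$ and $C$ with the following property. If $K_0\leq K\leq L$, and if $f\in\F_s(R)$ satisfies $\|w\|\leq ML^{-1-\sigma}$, then
\begin{equation}\label{keyineq}
\|f-f_0\|\leq C\big(\|A_Kw\|+K^{-s}+N_{K,L}\big),\qquad
N_{K,L}=\begin{cases}KL^{-2s}&\mbox{if }s<1,\\ L^{-\sigma}&\mbox{if }s\geq1.\end{cases}
\end{equation}
\end{prop}

\begin{theo}\label{up}
Let $s>0$, $L=\eps^{-4/(4\sigma+d+4)}$ and $K=\eps^{-\kappa/s}$. There exist $C,\eps_0>0$ such that, for all $\eps\leq\eps_0$, the test $\Phi=\max(\Phi_{\Pi_L},\Phi_{A_K})$ has level $\alpha$ and satisfies $\rho(\Phi)\leq C\eps^\kappa$.
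\end{theo}

\noindent{\bf Comments:}
\begin{enumerate}
\item The term $KL^{-2s}$ in (\ref{keyineq}) is the size of the perturbation described after Theorem \ref{low2}.
\item The bandwidth $b$ widens near the critical points of $u_0$, where averaging along the flow does not reduce the noise. This avoids a logarithmic loss when the critical set is large.
\item The test requires no estimate of $f$ and no inversion of the forward map. It does depend on $s$, and we do not address adaptation.
\end{enumerate}

\section{Minimax rates over H\"older balls}

The inequality $\kappa_2<\kappa_1$ is equivalent to $4s^2+(d+6)s<d+4$, that is, to
$$s<s_d:=\frac{\sqrt{(d+6)^2+16(d+4)}-(d+6)}{8}.$$
We have $s_d<1$, with $s_2\approx0.581$ and $s_3\approx0.612$. Proposition \ref{low1} and Theorems \ref{low2} and \ref{up} therefore give our main conclusion.

\begin{cor}\label{main}
For all $d\geq2$, $s>0$ and $R>0$, there exist $c_0,C,\eps_0>0$ such that
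$$c_0\,\eps^\kappa\leq\rho_\eps\leq C\eps^\kappa\qquad\mbox{for all }\eps\leq\eps_0 .$$
\end{cor}

\begin{center}
\renewcommand{\arraystretch}{1.8}
\begin{tabular}{lcc}
\hline
 & $0<s<s_d$ & $s\geq s_d$\\
\hline
Order of $\rho_\eps$ & $\eps^{\frac{8s^2}{(1+s)(4s+d+4)}}$ & $\eps^{\frac{4s}{4s+d+7}}$\\
Least favourable alternatives & microstructure & elongated modes\\
\hline
\end{tabular}
\end{center}

The same arguments identify the modulus of stability at $f_0$.

\begin{cor}\label{stab}
Let $s>0$ and $\theta=\min\{s/(s+2),\,2s^2/(1+s)^2\}$. As $\delta\to0$,
$$\sup\big\{\|f-f_0\|:\ f\in\F_s(R),\ \|u_f-u_0\|\leq\delta\big\}\asymp\delta^\theta .$$
In particular, the exponent $s/(s+2)$ is valid if and only if $s\geq\sqrt2-1$.
\end{cor}

For linear problems in sequence form, it is shown in \cite{LLM11} that one can attain the optimal rate by testing the image of the signal, without inverting the operator. In Model (\ref{model}) this strategy corresponds to $\Phi_{\Pi_L}$.

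\begin{cor}\label{direct}
With $L$ as in Theorem \ref{up}, we have $\rho(\Phi_{\Pi_L})\lesssim\eps^\kappa$ if and only if $s\leq\sqrt2-1$.
\end{cor}

\noindent{\bf Comments:}
\begin{enumerate}
\item In the model linearised at $f_0$, the function $w$ is replaced by the solution in $H^1_0(\Omega)$ of $\cL w=\dv((f/f_0-1)J)$. For this model, (\ref{lin}) below shows that $\Phi_{A_K}$ with $K=\eps^{-\kappa_1/s}$ has separation rate $O(\eps^{\kappa_1})$ for every $s>0$. When $s<s_d$, the nonlinear problem is thus harder than its linearisation by a power of $\eps$.
\item By Markov's inequality, an estimator with maximal $L^2$ risk $r$ yields a test with separation rate $O(r)$. Hence the minimax risk of estimation on $\F_s(R)$ is at least $c_0\eps^\kappa$, and its exponent is $O(s^2)$ as $s\to0$. We do not claim that this bound is sharp for estimation.
\item The question raised in \cite{BCDPW} concerns two arbitrary conductivities in a Sobolev ball and the $H^1$ norm of the data. Corollary \ref{stab} answers the analogous question for H\"older balls and $L^2$ data, when one of the two conductivities is smooth.
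\end{enumerate}

\section{Proofs}

\subsection{Proof of the lower bounds}

The next lemma is the mixture argument of \cite{Ing,Bar,LLM12}, written so that each bump may depend on the previous signs.

\begin{lemma}\label{mix}
Let $\xi_1,\dots,\xi_n$ be independent Rademacher variables and let $Q_1,\dots,Q_n$ be disjoint non-random subsets of $\Omega$. Suppose that for each value of $\xi$ we have $f^\xi\in\F_s(R)$, $\|f^\xi-f_0\|\geq\rho$ and
$$u_{f^\xi}-u_0=\sum_{i=1}^n\xi_iw_i,$$
where $w_i$ depends only on $\xi_1,\dots,\xi_{i-1}$, vanishes outside $Q_i$ and satisfies $\|w_i\|^2\leq\Delta$. If $n\Delta^2\leq2\eps^4\log(1+(1-\alpha-\beta)^2)$, then $\rho_\eps\geq\rho$.
\end{lemma}

\noindent{\it Proof.} Let $\Lambda$ be the likelihood ratio of the mixture of the $\PP_{f^\xi}$ with respect to $\PP_{f_0}$. With primes denoting an independent copy, the disjointness of the $Q_i$ gives
$$\EE_{f_0}\Lambda^2=\EE\exp\Big(\eps^{-2}\sum_i\xi_i\xi_i'\langle w_i,w_i'\rangle\Big).$$
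Given $(\xi_j,\xi_j')_{j<i}$, the number $\langle w_i,w'_i\rangle\in[-\Delta,\Delta]$ is fixed and $\xi_i\xi'_i$ is a Rademacher variable. Integrating from $i=n$ down to $i=1$, we get
$$\EE_{f_0}\Lambda^2\leq\cosh(\Delta/\eps^2)^n\leq\exp\big(n\Delta^2/(2\eps^4)\big)\leq1+(1-\alpha-\beta)^2 .$$
The average power of a level $\alpha$ test is then at most $\alpha+\frac12(1-\alpha-\beta)<1-\beta$. \hfill$\Box$

\subsubsection{From the potential to the conductivity}

Let $B_r$ denote the closed ball of radius $r$ centred at the origin of $\R^{d-1}$. Following the streamlines which end in a chart of $\partial\Omega$, we obtain smooth coordinates $(t,y)\in[0,T]\times B_1$ on a part of $\overline\Omega$ such that $u_0=T-t$ and $y$ is constant on streamlines. The face $t=T$ lies in $\partial\Omega$. Since streamlines are orthogonal to level sets, the Euclidean metric takes the form $\nu^2dt^2+dy^\top\Sigma\,dy$. Put
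$$\mu=\nu\sqrt{\det\Sigma},\qquad a=\mu/\nu^2,\qquad\Gamma=\nu^2\Sigma^{-1},\qquad G=\mu g,\qquad q_0=af_0 .$$
These coefficients are smooth, $a$ and $q_0$ are positive, and $\Gamma$ is positive definite. H\"older and $L^2$ norms in $(t,y)$ are equivalent to the Euclidean ones.

Let $v$ be smooth, supported in $[T/4,T/2]\times B_{3/4}$, with $|\partial_tv|\leq1/2$. For $u=u_0-v$, the equation $-\dv(f\nabla u)=g$ reads
\begin{equation}\label{cont}
\partial_tq+\dv_y(qV)=G,\qquad\mbox{where}\quad q=af(1+\partial_tv),\quad V=\frac{\Gamma\nabla_yv}{1+\partial_tv}.
\end{equation}
The case $v=0$ gives $\partial_tq_0=G$. We solve (\ref{cont}) with $q(0,\cdot)=q_0(0,\cdot)$. The solution is smooth and positive, and it equals $q_0$ for $t\leq T/4$ and for $|y|\geq3/4$. We define $f$ by
\begin{equation}\label{fdef}
f-f_0=\frac{q-q_0-q_0\,\partial_tv}{a(1+\partial_tv)}
\end{equation}
in the coordinate patch, and by $f=f_0$ elsewhere. Then $f$ is smooth and positive on $\overline\Omega$, and $u_f=u_0-v$ exactly.

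In the next two proofs, $c\in(0,1]$ is a small number. The implicit constants do not depend on $c$, provided that the frequencies are large enough in terms of $c$.

\subsubsection{Proof of Proposition \ref{low1}}

Take non-zero functions $\chi\in C_c^\infty((T/4,T/2))$ and $\varphi\in C_c^\infty((0,1)^{d-1})$, with $\chi\geq0$. For large $K$, put $\eta=cK^{-s}$ and
$$v(t,y)=\eta K^{-2}\chi(t)\sum_{j\in\Z^{d-1},\ |j|\leq K/2}\xi_j\,\varphi(Ky-j).$$
In the variables $(t,z)=(t,Ky)$, the difference $p=q-q_0$ vanishes at $t=0$ and solves
$$\partial_tp+\dv_z(p\tilde V)=-\dv_z(q_0\tilde V),\qquad
\tilde V=KV=\eta\chi\,\Gamma\sum_j\xi_j\nabla\varphi(z-j)+\Oi(\eta^2).$$
The method of characteristics gives $p=\Oi(\eta)$. Returning to the equation, we find
$$p=-\int_0^t\dv_z(q_0\tilde V)\,d\tau+\Oi(\eta^2).$$
By (\ref{fdef}), $f-f_0=\Oi(\eta)$ in $(t,z)$. Hence $\|f-f_0\|_{C^s}\lesssim\eta K^s=c$, and $f\in\F_s(R)$ for small $c$.

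For $t\geq T/2$ and $z\in j+(0,1)^{d-1}$, we have $f-f_0=p/a$ and
$$p=-\eta\,\xi_j\operatorname{tr}\big(H_jD^2\varphi(z-j)\big)+O(\eta/K+\eta^2),\qquad H_j=\int\chi(\tau)(q_0\Gamma)(\tau,j/K)\,d\tau .$$
The matrices $H_j$ are uniformly positive definite. By Plancherel's formula, the $L^2$ norm of $\operatorname{tr}(H_jD^2\varphi)$ is bounded from below. Summing over the cells, we obtain for all signs
\begin{equation}\label{first}
\|f-f_0\|\gtrsim cK^{-s},\qquad\|w\|\lesssim cK^{-s-2}.
\end{equation}
In Lemma \ref{mix} we have $n\lesssim K^{d-1}$ and $\Delta\lesssim\eta^2K^{-d-3}$, so that $n\Delta^2\lesssim c^4K^{-(4s+d+7)}$. We conclude by taking $K=\eps^{-4/(4s+d+7)}$ and $c$ small. \hfill$\Box$

\subsubsection{Proof of Theorem \ref{low2}}

The following lemma says that any small displacement of the streamlines can be produced, to arbitrary order, by bumps with random signs. It is proved in the Appendix.

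\begin{lemma}\label{drift}
Let $N\geq1$ and let $\Gamma_*$ be a smooth field of invertible matrices on $\R^{d-1}$ such that $\Gamma_*$ and $\Gamma_*^{-1}$ are $\Oi(1)$. Let $\eta$ be small enough and let $E=\Oi(\eta^2)$ be a vector field on $\R^{d-1}$ supported in a compact set $\cC$. There is a finite sum $\omega=\sum_i\xi_i\omega_i\in C_c^\infty((0,1)\times\R^{d-1})$, with independent Rademacher variables $\xi_i$, such that for all values of the signs:
\begin{enumerate}
\item[(i)] $\omega_i$ depends only on $\xi_1,\dots,\xi_{i-1}$ and is supported in a non-random open box. The boxes are disjoint, have volume between $1/C$ and $C$, and lie in the $C$-neighbourhood of $(0,1)\times\cC$.
\item[(ii)] $\omega=\Oi(\eta)$.
\item[(iii)] The time-one map of $dz/d\tau=\Gamma_*(z)\nabla_z\omega/(1+\partial_\tau\omega)$ is $\id+E+\Oi(\eta^N)$.
\end{enumerate}
The constants depend only on $d$, $N$ and the constants in the hypotheses.
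\end{lemma}

\noindent{\bf Construction.} For large $L$, put
$$\eta=cL^{-s},\qquad K=L^{2s/(1+s)},\qquad r=\eta^2K=c^2K^{-s}.$$
Since $s<1$, we have $K=o(L)$ and $\eta=o(r)$ as $L\to\infty$. We assume that $\eta\leq r$. Take a non-zero smooth function $\chi$ supported in $B_{1/2}$ and define the vector field $U(y)=\chi(y)\sin(Ky_1)\,\mathbf e_1$.

Let $t_n=T/4+n/L$ for $0\leq n\leq n_0=\lfloor TL/4\rfloor$. Extend $\Gamma$ to all $y\in\R^{d-1}$ as a uniformly positive definite field with bounded derivatives. For each $n<n_0$, apply Lemma \ref{drift} with new signs and
$$\Gamma_*(z)=\Gamma(t_n,z/L),\qquad E(z)=\eta^2U(z/L),\qquad\cC=B_{L/2},\qquad N=\lceil1+1/s\rceil .$$
This is allowed because $K\leq L$. Note that $\eta^N\leq\eta/L$. If $\omega^{(n)}$ is the resulting function, we set
$$v(t,y)=L^{-1}\omega^{(n)}\big(L(t-t_n),Ly\big)\qquad\mbox{for }t\in[t_n,t_{n+1}],$$
and $v=0$ for the other values of $t$. Let $f$ be given by (\ref{fdef}).

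\medskip\noindent{\bf The flow.} Let $X(t,y)$ solve $\partial_tX=V(t,X)$ with $X(0,y)=y$, and let $\Psi_n$ be the flow map of $V$ from $t_n$ to $t_{n+1}$. In the variables $(\tau,z)=(L(t-t_n),Ly)$, the field $V$ differs by $\Oi(\eta/L)$ from the field of Lemma \ref{drift}. By Gronwall's lemma, the same holds for the time-one maps. In the original variables this gives
\begin{equation}\label{block}
\Psi_n=\id+\frac{\eta^2}{L}U+e_n,\qquad\|D^me_n\|_\infty\lesssim\eta L^{m-2}\quad(m=0,1,2).
\end{equation}
Similarly, by (ii), the flow map $\Psi_{n,t}$ from $t_n$ to $t\in[t_n,t_{n+1}]$ satisfies $\|D^m(\Psi_{n,t}-\id)\|_\infty\lesssim\eta L^{m-1}$. Since $\eta^2K^{1+s}=c^2$ and $\eta L^s=c$, interpolation yields
\begin{equation}\label{blockH}
\|D\Psi_n-I\|_\infty\lesssim r/L,\qquad\|D\Psi_n-I\|_{C^s}\lesssim c/L,\qquad\|D\Psi_{n,t}-I\|_{C^s}\lesssim c .
\end{equation}
The map $X(t,\cdot)$ is a composition of $O(L)$ maps $\Psi_n$ and at most one map $\Psi_{n,t}$. Therefore
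\begin{equation}\label{X}
|X-y|\lesssim r/K,\qquad|\partial_yX-I|\lesssim r,\qquad|\partial_tX|\lesssim\eta .
\end{equation}
In particular, $(t,y)\mapsto(t,X)$ is uniformly bi-Lipschitz.

Let $Z=\det\partial_yX$. For $t\in[t_n,t_{n+1}]$,
\begin{equation}\label{logZ}
\log Z(t,y)=\sum_{i<n}\log\det D\Psi_i(X(t_i,y))+\log\det D\Psi_{n,t}(X(t_n,y)),
\end{equation}
and $Z$ is constant in $t$ before $t_0$ and after $t_{n_0}$. By (\ref{blockH}), $\|\log Z(t,\cdot)\|_{C^s}\lesssim c$. For the regularity in $t$, we use $\partial_t\log Z=(\dv_yV)(t,X)=O(\eta L)$ together with (\ref{logZ}):
$$|\log Z(t,y)-\log Z(t',y)|\lesssim\min\big(\eta L|t-t'|,\ \eta+r|t-t'|\big)\lesssim c\,|t-t'|^s .$$
Thus $\|Z-1\|_{C^s}\lesssim c$ jointly in $(t,y)$.

We also need the leading term of $Z$. By (\ref{block}),
$$\log\det D\Psi_i=\frac{\eta^2}L\dv U+O\Big(\frac\eta L+\frac{r^2}{L^2}\Big).$$
By (\ref{X}), $\eta^2\dv U(X(t_i,y))=\eta^2\dv U(y)+O(r^2)$. If $\zeta(t)$ denotes the length of $[0,t]\cap[t_0,t_{n_0}]$, it follows from (\ref{logZ}) and $r/L\leq\eta$ that
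\begin{equation}\label{Z}
Z(t,y)=1+\eta^2\zeta(t)\dv U(y)+O(r^2+\eta).
\end{equation}

\noindent{\bf The conductivity.} Along the characteristics of (\ref{cont}), we have $\partial_t(q(t,X)Z)=G(t,X)Z$. Using $\partial_tq_0=G$, we see that $P(t,y)=(q-q_0)(t,X(t,y))$ satisfies
\begin{equation}\label{P}
ZP=q_0(t,y)-q_0(t,X)Z+\int_0^t\big(G(\tau,X(\tau,y))Z(\tau,y)-G(\tau,y)\big)\,d\tau .
\end{equation}
By (\ref{X}), the functions $q_0(t,X)-q_0(t,y)$ and $G(t,X)-G(t,y)$ have Lipschitz norm $O(r)$. Hence $\|P\|_{C^s}\lesssim c$, and so $\|q-q_0\|_{C^s}\lesssim c$. We also have $\|\partial_tv\|_{C^s}\lesssim\eta L^s=c$. By (\ref{fdef}), $f\in\F_s(R)$ when $c$ is small.

We now insert (\ref{Z}) in (\ref{P}). An integration by parts gives $q_0\zeta-\int_0^tG\zeta\,d\tau=\int_0^tq_0\zeta'\,d\tau$, whence
$$P(t,y)=-\eta^2\dv U(y)\int_0^tq_0(\tau,y)\zeta'(\tau)\,d\tau+O(r^2+\eta+r/K).$$
For $t\geq T/2$ the integral is bounded from below and $f-f_0=(q-q_0)/a$. The $L^2$ norm of $\eta^2\dv U$ has order $\eta^2K=r$, while the remainder is $o(r)$ as $L\to\infty$. Thus, for all signs,
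\begin{equation}\label{second}
\|f-f_0\|\gtrsim c^2L^{-2s^2/(1+s)},\qquad\|w\|\lesssim cL^{-1-s}.
\end{equation}

\noindent{\bf Conclusion.} List the signs block after block. By (i) and (ii), $w=-v$ has the form required in Lemma \ref{mix}, with $n\lesssim L^d$ and $\Delta\lesssim(\eta/L)^2L^{-d}$. Hence $n\Delta^2\lesssim c^4L^{-(4s+d+4)}$. We take $L=\eps^{-4/(4s+d+4)}$ and $c$ small. The first bound in (\ref{second}) then has order $\eps^{\kappa_2}$. \hfill$\Box$

\subsection{Proof of the upper bounds}

We shall use the Schauder estimates in the following form \cite[Chapter 6 and Theorems 8.16, 8.33, 8.34]{GT}. For non-integer $\sigma>0$, if $f$ is bounded in $C^\sigma(\overline\Omega)$ and bounded away from zero, then $u_f$ is bounded in $C^{1+\sigma}(\overline\Omega)$. Thus $\|w\|_{C^{1+\sigma}}\lesssim1$ on $\F_s(R)$. It follows that, for $L\geq1$,
\begin{equation}\label{interp}
\|w-\Pi_Lw\|\lesssim L^{-1-\sigma},\qquad\|\nabla w\|\lesssim L\|w\|+L^{-\sigma}.
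\end{equation}
Both inequalities come from comparing $w$ with its Taylor polynomials on sets of diameter of order $1/L$. For the second one, we cover $\Omega$ with bounded overlap by balls of radius $1/L$ centred in $\Omega$. Each contains a ball of comparable radius inside $\Omega$, and we use the equivalence of norms on polynomials.

\subsubsection{Proof of Proposition \ref{chi}}

The statistic $\hat T_A$ has mean $\|Aw\|^2$ and variance
\begin{equation}\label{var}
2v_A^2+4\eps^2\sum_j\lambda_j^4\langle w,e_j\rangle^2\leq2v_A^2+4v_A\|Aw\|^2 .
\end{equation}
Both assertions follow from Chebyshev's inequality. \hfill$\Box$

\subsubsection{Proof of Proposition \ref{key}}

We extend $f_0$ and $u_0$ smoothly to $\R^d$. We write $\|\cdot\|_K$ for the norm of $L^2(\Omega_K)$ and $\cM$ for the Hardy--Littlewood maximal operator, applied to functions extended by zero. Recall that $\cM$ is bounded on $L^2$.

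\medskip\noindent{\bf Step 1: the bandwidth.} Since $\dv J>0$, each point of $\overline\Omega$ has a cubic neighbourhood on which some $\partial_iJ_i$ is bounded below by a positive constant. By Fubini's theorem, $\{x\in\Omega:|J(x)|\leq t\}$ has measure $O(t)$. Consequently
\begin{equation}\label{sub}
\int_\Omega|J|^{-p}<\infty\quad(p<1),\qquad\int_\Omega\frac{dx}{K^{-1}+|J|}\lesssim\log K .
\end{equation}
As $4\gamma s<1$, the first bound gives $\|b^s\|\lesssim K^{-s}$. Differentiation shows that $|J\cdot\nabla\log b|\lesssim1$. For $0\leq t\leq1$, we therefore have $b(x_t)\asymp b(x)$. Gronwall's lemma also gives $|J(x_t)|\asymp|J(x)|$.

\medskip\noindent{\bf Step 2: the transport operator.} The exponential factor in $S_t$ is the Jacobian of $x\mapsto x_t$, and it is at most $e^{-tg_{\min}}$. A change of variables gives $\|S_th\|_K\leq e^{-tg_{\min}/2}\|h\|_K$. For smooth $h$ we have $\partial_tS_th=-S_t\dv(hJ)$. Integrating over $[0,1]$, we get
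\begin{equation}\label{transport}
\big(1-e^{-g_{\min}/2}\big)\|h\|_K\leq\|h-S_1h\|_K=\Big\|\int_0^1S_t\dv(hJ)\,dt\Big\|_K .
\end{equation}

\noindent{\bf Step 3: the norms of $A_K$.} We have $[\cL w](x)=\int w\,\cL k_x$, where $|\cL k_x|\lesssim b(x)^{-d-2}$ and $k_x$ is supported in $B(x,b(x))$. Hence $|[\cL w]|\lesssim K^2\cM w$, and $\|A_K\|_{op}\lesssim K^2$.

Fix $x$ and write $b=b(x)$. The kernel of $A_K$ at $(x,y)$ is $O(b^{-d-2}\,\tau(x,y))$, where $\tau(x,y)$ is the time spent by $(x_t)_{0\leq t\leq1}$ in $B(y,Cb)$. Clearly $\int\tau(x,y)\,dy\lesssim b^d$. We claim that
$$\tau(x,y)\lesssim\frac{b}{b+|J(x)|}.$$
This is obvious if $|J(x)|\leq b$. Otherwise, $u_0(x_t)$ increases at the rate $|J(x_t)|^2/f_0\gtrsim|J(x)|^2$, whereas it varies by $O(b|J(x)|)$ on any ball of radius $Cb$ which meets the trajectory. The claim follows. By (\ref{sub}),
$$\|A_K\|_{HS}^2\lesssim\int_{\Omega_K}\frac{b^{-d-3}}{b+|J|}\lesssim K^{d+3}\int_\Omega\frac{|J|^{2\gamma(d+3)}+K^{-\gamma(d+3)}}{K^{-1}+|J|}\lesssim K^{d+3}.$$
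Thus $\|A_K^*A_K\|_{HS}\leq\|A_K\|_{op}\|A_K\|_{HS}\lesssim K^{(d+7)/2}$.

\medskip\noindent{\bf Step 4: smoothing the equation.} Put $\psi=f/f_0-1$, which is bounded in $C^s$. Subtracting the equations for $u_f$ and $u_0$ gives, in the sense of distributions,
\begin{equation}\label{diff}
\dv(\psi J)=\dv\big((1+\psi)f_0\nabla w\big).
\end{equation}
The moment conditions imply $[\psi]=\psi+O(b^s)$ on $\Omega_K$. We next prove a commutator estimate of the type used in \cite{DL}:
\begin{equation}\label{comm}
[\dv(\psi J)]=\dv([\psi]J)+O(b^s)\qquad\mbox{on }\Omega_K .
\end{equation}
We have $\nabla_xk_x(y)=-\nabla_yk_x(y)+\tilde k_x(y)\nabla\log b(x)$, where $\tilde k(z)=-\dv(zk(z))$ is rescaled like $k$. The moments of $\tilde k$ of orders $0,\dots,\lceil s\rceil$ vanish, so that $\int\tilde k_x\psi=O(b^s)$. By Step 1,
$$[\dv(\psi J)](x)-J(x)\cdot\nabla[\psi](x)=-\int\psi(y)\,(J(y)-J(x))\cdot\nabla_yk_x(y)\,dy+O(b^s).$$
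Replacing $\psi$ by its Taylor polynomial at $x$ of degree $\lceil s\rceil-1$ changes the integral by $O(b^s)$. After an integration by parts, the moment conditions show that the right-hand side equals $g(x)\psi(x)+O(b^s)$. This proves (\ref{comm}).

We also have
\begin{equation}\label{bdry}
\|\psi\|\lesssim\|[\psi]\|_K+K^{-s}.
\end{equation}
Only the set $\Omega\setminus\Omega_K$, which lies in a collar of width $O(1/K)$, needs an argument. Let $\mathbf n(x)$ be the inner normal at the boundary point closest to $x$, and let $m=\lceil s\rceil$. The finite difference of $\psi$ of order $m$, with step $C\mathbf n(x)/K$, is $O(K^{-s})$. Hence
$$|\psi(x)|\lesssim\sum_{j=1}^m\big|\psi\big(x+jC\mathbf n(x)/K\big)\big|+K^{-s}.$$
For large $C$ these shifts map the collar injectively into $\Omega_K$, with Jacobians of order $1$. Since $\|\psi\|_K\lesssim\|[\psi]\|_K+K^{-s}$, we obtain (\ref{bdry}).

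Combining (\ref{transport}), (\ref{comm}) and (\ref{bdry}), we find that for every large $K$,
\begin{equation}\label{lin}
\|\psi\|\lesssim\Big\|\int_0^1S_t[\dv(\psi J)]\,dt\Big\|_K+K^{-s}.
\end{equation}
With (\ref{diff}), this gives the crude bound $\|\psi\|\lesssim K\|\nabla w\|+K^{-s}$.

From now on we assume that $\|w\|\leq ML^{-1-\sigma}$, and constants may depend on $M$. By (\ref{interp}), $\|\nabla w\|\lesssim L^{-\sigma}$. The crude bound, used with $L^{\sigma/2}$ in place of $K$, shows that $\|\psi\|$ tends uniformly to $0$ as $L\to\infty$. The functions $\psi$ are equicontinuous, so $\|\psi\|_\infty$ is as small as we wish when $K_0$ is large.

\medskip\noindent{\bf Step 5: the nonlinear term.} We write
$$\big[\dv((1+\psi)f_0\nabla w)\big]=(1+[\psi])\,[\cL w]+\cE,$$
$$\cE(x)=-\int\big(\psi(y)-[\psi](x)\big)f_0(y)\,\nabla w(y)\cdot\nabla_yk_x(y)\,dy,$$
and we show that $\|\cE\|_K\lesssim N_{K,L}$. The term $\cE$ is a quadratic commutator, as in \cite{CET}.

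If $s\geq1$, then $\psi(y)-[\psi](x)=O(b)$ on the support of $k_x$. Hence $|\cE|\lesssim\cM\nabla w$ and $\|\cE\|_K\lesssim L^{-\sigma}$.

If $s<1$, choose $h\asymp1/L$ with $h\leq\min b$, which is possible since $K\leq L$. Let $\psi_h$ be a standard mollification of $\psi$ at scale $h$. On the support of $k_x$,
$$|\psi-\psi_h|\lesssim h^s,\qquad|\nabla\psi_h|\lesssim h^{s-1},\qquad|\psi_h-[\psi](x)|\lesssim b^s .$$
We split $\psi-[\psi](x)$ into $\psi-\psi_h$ and $\psi_h-[\psi](x)$. In the second part we integrate by parts, to remove the derivative from $w$. This yields
$$|\cE|\lesssim b^{-1}h^s\,\cM\nabla w+\big(b^{-1}h^{s-1}+b^{s-2}\big)\cM w\lesssim K\big(L^{-s}\cM\nabla w+L^{1-s}\cM w\big).$$
Since $\sigma=s$, we get $\|\cE\|_K\lesssim KL^{-2s}$.

\medskip\noindent{\bf Step 6: conclusion.} By (\ref{diff}), (\ref{comm}) and Step 5,
$$J\cdot\nabla[\psi]+g[\psi]=(1+[\psi])\,[\cL w]+\cE+O(b^s).$$
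Set $\ell=\log(1+[\psi])$, so that $|\ell|\asymp|[\psi]|\lesssim\|\psi\|_\infty$. Dividing by $1+[\psi]$ turns the left-hand side into $J\cdot\nabla\ell+g(1-e^{-\ell})$. Therefore
$$\dv(\ell J)=[\cL w]+O\big(|\cE|+b^s+\ell^2\big).$$
Applying (\ref{transport}) to $\ell$, we obtain
$$\|\ell\|_K\lesssim\|A_Kw\|+N_{K,L}+K^{-s}+\|\psi\|_\infty\|\ell\|_K .$$
For large $K_0$, the last term is absorbed by the left-hand side. Inequality (\ref{keyineq}) now follows from (\ref{bdry}). \hfill$\Box$

\subsubsection{Proof of Theorem \ref{up}}

The level is at most $\alpha$ by Proposition \ref{chi}. The rank of $\Pi_L$ has order $L^d$, and $K\leq\eps^{-4/(4s+d+7)}\leq L$. Hence
$$v_{\Pi_L}\asymp\eps^2L^{d/2}=L^{-2-2\sigma},\qquad v_{A_K}\lesssim\eps^2K^{(d+7)/2}\leq K^{-2s}.$$
Suppose that the power of $\Phi$ at $f\in\F_s(R)$ is smaller than $1-\beta$. By Proposition \ref{chi} and (\ref{interp}), we have $\|w\|\lesssim L^{-1-\sigma}$ and $\|A_Kw\|\lesssim K^{-s}$. Thus Proposition \ref{key} applies for small $\eps$.

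If $s<1$, then $K\leq\eps^{-\kappa_2/s}=L^{2s/(1+s)}$, which means that $KL^{-2s}\leq K^{-s}$. If $s\geq1$, then $\kappa=\kappa_1$, and $\sigma(d+7)\geq s(d+4)$ means that $L^{-\sigma}\leq K^{-s}$. In both cases $\|f-f_0\|\lesssim K^{-s}=\eps^\kappa$. \hfill$\Box$

\subsection{Proof of the corollaries}

\subsubsection{Proof of Corollary \ref{stab}}

Let $\|w\|\leq\delta$ and apply Proposition \ref{key} with $L=\delta^{-1/(1+\sigma)}$ and $K=\delta^{-\theta/s}$. We have $K\leq\delta^{-1/(s+2)}\leq L$, so that $\|A_Kw\|\lesssim K^2\delta\leq K^{-s}$. If $s<1$, then $K\leq L^{2s/(1+s)}$. If $s\geq1$, then $\theta=s/(s+2)$ and $2\sigma\geq s$. In both cases $N_{K,L}\leq K^{-s}=\delta^\theta$, which proves the upper bound.

The lower bound follows from (\ref{first}) with $K=\delta^{-1/(s+2)}$ and, when $s<1$, from (\ref{second}) with $L=\delta^{-1/(1+s)}$. Finally, $2s^2/(1+s)^2<s/(s+2)$ if and only if $s^2+2s<1$. \hfill$\Box$

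\subsubsection{Proof of Corollary \ref{direct}}

Let $s\leq\sqrt2-1$. If the power of $\Phi_{\Pi_L}$ at $f$ is smaller than $1-\beta$, then $\|w\|\lesssim L^{-1-s}$. Corollary \ref{stab} gives $\|f-f_0\|\lesssim L^{-2s^2/(1+s)}=\eps^{\kappa_2}\leq\eps^\kappa$.

Let $s>\sqrt2-1$ and use (\ref{first}) with $K=L^{(1+\sigma)/(s+2)}$. Then $\|\Pi_Lw\|^2\lesssim c^2v_{\Pi_L}$. For small $c$, (\ref{var}) and Chebyshev's inequality show that the power is at most $\alpha<1-\beta$. Hence $\rho(\Phi_{\Pi_L})\gtrsim K^{-s}=\eps^{\kappa'}$, where
$$\kappa'=\frac{4s(1+\sigma)}{(s+2)(4\sigma+d+4)}\leq\frac{4s(1+s)}{(s+2)(4s+d+4)}.$$
The right-hand side is smaller than $\kappa_1$ for all $s>0$, and smaller than $\kappa_2$ because $s>\sqrt2-1$. \hfill$\Box$

\section{Appendix}

{\bf Proof of Lemma \ref{drift}.} We call \emph{map of $\omega$} on a time interval the flow map, across this interval, of the field $V=\Gamma_*\nabla\omega/(1+\partial_\tau\omega)$. Gradients are taken in $z$.

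\medskip\noindent{\bf One oscillation.} Let $I$ be a fixed open interval. For $\varphi\in C_c^\infty(I)$, let $\bar\varphi$ be the primitive which vanishes at the left end of $I$. Choose a non-zero $\varphi_2\in C_c^\infty(I)$ with integral zero. The functions $1,\bar\varphi_2,\varphi_2'$ are linearly independent: the last two have compact support, and a linear differential equation with constant coefficients has no non-zero solution with compact support. For either sign, we can therefore choose $\varphi_1\in C_c^\infty(I)$ with
$$\int\varphi_1=0,\qquad\int\varphi_1\bar\varphi_2=0,\qquad\int\varphi_1\varphi_2'=\pm1 .$$
By integration by parts, $\int\varphi_i\bar\varphi_j=0$ for all $i,j\in\{1,2\}$.

Let $\omega=A(z)\varphi_1(\tau)+B(z)\varphi_2(\tau)$, where $A$ and $B$ are $\Oi(\sqrt\delta)$. Then
$$V=\Gamma_*\nabla\omega-\partial_\tau\omega\,\Gamma_*\nabla\omega+\Oi(\delta^{3/2}).$$
Two Picard iterations show that the map of $\omega$ on $I$ is
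$$\id+\int_IV\,d\tau+\iint_{\tau'<\tau}DV(\tau,\cdot)\,V(\tau',\cdot)\,d\tau'd\tau+\Oi(\delta^{3/2}).$$
The term which is linear in $\omega$ vanishes. The quadratic part of the double integral is a combination of the numbers $\int\varphi_i\bar\varphi_j$, so it vanishes too. What remains is $-\int\partial_\tau\omega\,\Gamma_*\nabla\omega\,d\tau$. The map is thus
\begin{equation}\label{wron}
\id\pm\Gamma_*(A\nabla B-B\nabla A)+\Oi(\delta^{3/2}).
\end{equation}

\noindent{\bf One stage.} Let $E'=\Oi(\delta)$ be a vector field supported in a non-random compact set $\cC'$, and let $F_1,\dots,F_{d-1}$ be the components of $\Gamma_*^{-1}E'$. We construct on a given time interval a function $\omega=\Oi(\sqrt\delta)$ whose map is $\id+E'+\Oi(\delta^{3/2})$.

Fix $\chi\in C_c^\infty((-1,1)^{d-1})$ such that the translates $\chi_j=\chi(\cdot-j)$, $j\in\Z^{d-1}$, satisfy $\sum_j\chi_j^2=1$. We retain the indices $j$ for which the cube $j+(-1,1)^{d-1}$ meets $\cC'$. We sort them into $2^{d-1}$ classes according to their residues modulo $2$. The cubes of one class are disjoint.

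Split the time interval into $2^d(d-1)$ equal parts, one for each choice of a class, a coordinate $i$ and a sign $\pm$. On the corresponding part, take $\varphi_1,\varphi_2$ as above with this sign. With new Rademacher variables $\xi_j$, set
$$\omega=\sum_{j\ \mathrm{in\ the\ class}}\xi_j\,A_j^\pm(z)\big(\varphi_1(\tau)+(z_i-j_i)\varphi_2(\tau)\big),\qquad A_j^\pm=\chi_j\Big(\sqrt\delta\pm\frac{F_i}{4\sqrt\delta}\Big).$$
The supports are disjoint and $\xi_j^2=1$. Hence the term $A\nabla B-B\nabla A$ in (\ref{wron}) equals $\sum_j(A_j^\pm)^2\,\mathbf e_i$, whatever the values of the $\xi_j$.

Each of these finitely many maps is $\id+\Oi(\delta)$. Under composition, their displacements therefore add up, with an error $\Oi(\delta^2)$. Since $(A_j^+)^2-(A_j^-)^2=\chi_j^2F_i$, the total displacement is
$$\Gamma_*\sum_i\sum_j\chi_j^2F_i\,\mathbf e_i+\Oi(\delta^{3/2})=E'+\Oi(\delta^{3/2}).$$
The map is the identity outside the retained cubes.

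\medskip\noindent{\bf Iteration.} Put $\delta_l=\eta^{2(3/2)^l}$ and choose $l_0$ with $2(3/2)^{l_0}\geq N$. We perform stage $l$ on the interval $(l/l_0,(l+1)/l_0)$, for $0\leq l<l_0$. Let $\Xi_l$ be the map of $\omega$ on $(0,l/l_0)$, with $\Xi_0=\id$, and set
$$E_l=(\id+E)\circ\Xi_l^{-1}-\id .$$
We show by induction that $E_l=\Oi(\delta_l)$ and that $E_l$ is supported in a non-random neighbourhood of $\cC$ of bounded radius. This holds for $E_0=E$. Given $E_l$, the preceding step provides a stage whose map is $\Upsilon_l=\id+E_l+\Oi(\delta_{l+1})$. Then $\Xi_{l+1}=\Upsilon_l\circ\Xi_l$ and
$$E_{l+1}=(\id+E_l-\Upsilon_l)\circ\Upsilon_l^{-1}=\Oi(\delta_{l+1}).$$
This field vanishes outside the cubes retained at stage $l$, which completes the induction.

At the end, $\Xi_{l_0}=\id+E-E_{l_0}\circ\Xi_{l_0}=\id+E+\Oi(\eta^N)$, which is (iii). Property (ii) holds because $\sqrt{\delta_l}\leq\eta$. Finally, the bumps of stage $l$ depend only on $E_l$, hence only on the signs of the earlier stages. Each bump is supported in the product of a fixed time interval and a fixed cube, and these boxes are disjoint. Listing the signs stage after stage gives (i). \hfill$\Box$

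\end{document}
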